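\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{Exact leading corrections to KPZ scaling in one-dimensional Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Sound peaks in generic one-dimensional Hamiltonian systems approach the Pr\"ahofer-Spohn form with corrections that decay only as $t^{-1/15}$ or $t^{-1/9}$. The coefficient of the leading correction, a sum of infinitely many mode coupling diagrams, is determined. The other modes act on a sound mode as a fractional dissipation. For the resulting Burgers equation, at any fixed strength of this dissipation, a two-term expansion of the correlation function is proved. The second term is a thermodynamic amplitude times a universal function, which is expressed through two Airy processes and a Brownian motion. The reduction of the Hamiltonian dynamics to this equation is made at the level of mode coupling theory, as is the application to heat conduction.
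\end{abstract}

\maketitle

Long-time tails in current correlations \cite{alder} make transport in one-dimensional momentum conserving systems anomalous. Van Beijeren \cite{vB} argued that for generic Hamiltonians the dominant mode coupling diagrams of a sound mode are those of the fluctuating Burgers equation. The sound peak then takes the KPZ shape calculated by Pr\"ahofer and Spohn \cite{PS}. Spohn developed this into nonlinear fluctuating hydrodynamics \cite{Spohn}. In simulations of anharmonic chains, however, the peaks often stay visibly tilted \cite{review}. This is attributed to the couplings to the other modes, which give corrections of relative order $t^{-1/15}$ and $t^{-1/9}$ \cite{vB,MS13,Spohn}. Ref.~\cite{vB} found that infinitely many diagrams contribute to each coefficient and left their values open. Later work estimates their size at the one-loop level \cite{MS13,Spohn,FSS}.

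Here I determine the leading correction, including its amplitude and its dependence on position. The diagrams in question are generated by a Burgers equation with an extra long-range dissipation. The passage to this equation rests on the usual assumptions of mode coupling theory, and I do not prove it. For the equation itself, for which no exact solution is known, I prove the expansion (\ref{main}) below without any assumption of weak coupling. One ingredient, the comparison of different viscosities through the polymer distribution at given initial height, appears in recent work on the generator of the KPZ fixed point \cite{gen} and in the notes credited there. To reach the next order I combine it with a repulsion estimate for forward and backward polymers, and with an auxiliary viscosity that grows with the observation time.

More precisely, consider an infinite system with short range interactions that conserves only particle number, momentum and energy. Its normalized sound modes $a_\sigma$, $\sigma=\pm$, and heat mode $a_H$ have velocities $\sigma c_0$ and $0$. The quadratic part of the Euler current of mode $\zeta$ is $\frac12\sum W_\zeta^{\xi\xi'}a_\xi a_{\xi'}$, with coefficients fixed by thermodynamics \cite{vB,Spohn}. As in Ref.~\cite{vB}, put $V_s=W_\sigma^{\sigma\sigma}$, $V_{s'}=W_\sigma^{-\sigma-\sigma}$ and $V_H=|W_H^{\sigma\sigma}|$. I assume $V_s\ne0$ and use $\tau=|V_s|t$ as time. To leading order the sound peak has width $\tau^{2/3}$ and shape $f(y)=2^{-1/3}f_{PS}(2^{-1/3}y)$, whose variance is $m=0.8104$. The heat mode decays as $\exp(-D_H|k|^{5/3}t)$, with $D_H=1.0528\,V_H^2(2c_0V_s^2)^{-1/3}$.

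The current of $a_+$ contains $\frac12W_+^{HH}a_H^2$ and $\frac12V_{s'}a_-^2$. Treating the heat mode as Gaussian \cite{MS15}, the spatially integrated autocorrelations of these two terms are
\begin{align*}
M_H(t)&=\frac{\Gamma(8/5)}{2\pi}(W_+^{HH})^2(2D_Ht)^{-3/5},\\
M_S(t)&=\frac{2m}{9}V_{s'}^2(|V_s|t)^{-2/3}.
\end{align*}
The sound wave passes these fluctuations at relative speeds $v=c_0$ and $v=2c_0$. A wave of wave number $k$ remembers them for a time $1/(v|k|)$, much shorter than its lifetime, which is of order $|k|^{-3/2}$. In the comoving frame each memory term therefore becomes an instantaneous convolution, $\partial_x^2\int_0^\infty dt'M(t')a_+(x+vt',t)$. The accompanying random current collects many independent contributions. It is thus Gaussian and white in time, with a covariance fixed by the fluctuation-dissipation relation. For $u=-{\rm sgn}(V_s)\,a_+$ this gives
\begin{equation}
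\partial_\tau u=\partial_x\Big[\tfrac12u^2+\partial_x\big(\tfrac12\nu_0u+K*u\big)+\xi\Big].
\label{burg}
\end{equation}
The noise $\xi$ has spatial covariance $\nu_0\delta(x)+K(x)+K(-x)$, so that unit white noise is stationary. The viscosity $\nu_0$ collects all integrable contributions. The kernel vanishes for $w>0$ and equals $K(w)=b_H|w|^{-3/5}+b_S|w|^{-2/3}$ for $w<0$, with
\begin{align}
b_H&=\frac{\Gamma(8/5)\,(W_+^{HH})^2}{2\pi|V_s|\,c_0^{2/5}(2D_H)^{3/5}},\label{bH}\\
b_S&=\frac{2m\,V_{s'}^2}{9\,(2c_0)^{1/3}|V_s|^{5/3}}.\label{bS}
\end{align}
The terms of first order in $K$ are the Burgers diagrams with one inserted pair of $HH$ or $-\sigma,-\sigma$ vertices.

The main result holds for Eq.~(\ref{burg}) with any $\nu_0>0$ and any $K\ge0$ that is convex on each half line and obeys
\begin{equation}
\begin{gathered}
K(w)\le{\rm const}\,\big(|w|^{1-\alpha}+|w|^{1-\alpha'}\big),\\
\lim_{w\to\pm\infty}|w|^{\alpha-1}K(w)=b_\pm ,
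\end{gathered}
\label{hyp}
\end{equation}
where $3/2<\alpha\le\alpha'<2$. Let $S(x,\tau)=\langle u(x,\tau)u(0,0)\rangle$ be the stationary correlation function, and put
\[
C(y,\tau)=\int dx\,(y-x)_+S(x,\tau),
\]
so that $S=\partial_y^2C$. Let $C_0$ be defined in the same way from $f$. For an Airy$_2$ process $\mathcal A$ set
\[
A_s(z)=(s/2)^{1/3}\mathcal A\big((2s^2)^{-1/3}z\big)-z^2/2s .
\]
Take two independent copies $A,\bar A$ and an independent two-sided standard Brownian motion $B$, and define
\begin{align}
X_s(y)={}&\argmax_z\,[B(z)+A_{1-s}(z-y)]\nonumber\\
&-\argmax_z\,[-B(z)+\bar A_s(z)],\label{gap}\\
g_\alpha(y)={}&\int_0^1ds\,\E\big[X_s(y)^{1-\alpha};\,X_s(y)>0\big].\label{g}
\end{align}
Then $g_\alpha$ is finite, and with $\theta=2\alpha/3-1$ one has, for every $y$ and $\tau\to\infty$,
\begin{align}
\frac{C(\tau^{2/3}y,\tau)}{\tau^{2/3}}={}&C_0(y)+\tau^{-\theta}\big[b_+g_\alpha(y)+b_-g_\alpha(-y)\big]\nonumber\\
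&+o(\tau^{-\theta}).\label{main}
\end{align}
The remainder times $\tau^\theta$ is bounded locally uniformly in $y$. Hence Eq.~(\ref{main}) may be differentiated twice in the sense of distributions.

For the Hamiltonian system this gives the sound peak
\begin{equation}
S_\sigma(x,t)\simeq\tau^{-2/3}\big[f(y)+b\,\tau^{-\theta}g_\alpha''(-\sigma y)\big],
\label{peak}
\end{equation}
with $y=(x-\sigma c_0t)/\tau^{2/3}$. Generically $(\alpha,\theta,b)=(\frac85,\frac1{15},b_H)$. If $W_\sigma^{HH}=0$, as for hard points, then $(\alpha,\theta,b)=(\frac53,\frac19,b_S)$. Neither $\nu_0$ nor the short distance form of $K$ enters.

To prove Eq.~(\ref{main}), rescale distances by $\tau^{2/3}$ and times by $\tau$. The final time becomes $1$, the viscosity becomes $\nu_\tau=\nu_0\tau^{-1/3}$, and the kernel becomes $\epsilon\kappa$, where
\[
\epsilon=\tau^{-\theta},\qquad \kappa(w)=\tau^{2(\alpha-1)/3}K(\tau^{2/3}w).
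\]
The kernel $\kappa$ obeys the bound in (\ref{hyp}) uniformly in $\tau\ge1$. It converges to $\kappa_\infty(w)=b_\pm|w|^{1-\alpha}$, uniformly away from the origin. I will write $C^{\nu,J}(y)$ for $C(y,1)$ at viscosity $\nu\le1$ and kernel $J\in\{0,\epsilon\kappa\}$. The symbol $\lesssim$ hides constants independent of $\tau$, of $\nu$ and of $y$ in a bounded set, and $\eta>0$ is arbitrarily small.

I first collect what is needed about the case $J=0$. Let $u=\partial_xh$. For initial height $B$, the Cole-Hopf formula reads
\[
h(y,s)=\nu\ln\!\int\! dz\,e^{U(z)/\nu},\quad U(z)=B(z)+A^\nu_s(z-y),
\]
where $A_s^\nu$ is the narrow wedge solution, independent of $B$. The derivative of $h(y,s)$ with respect to $B(z)$ is the density $\rho(z)\propto e^{U(z)/\nu}$ of the starting point $Z$ of a directed polymer. Three published facts will be used.

(i) Conditionally on its values outside an interval and on the other curves of the KPZ line ensemble, $A^\nu_s$ is a Brownian bridge on that interval, reweighted by a bounded increasing functional \cite{CH}.

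(ii) The process $\hat A(z)=A_s^\nu(z)+z^2/2s$ is stationary. For $s\ge\nu^3$ its increments over distances $d\le\ell=s^{2/3}$ have $p$-th moments $O(d^{p/2})$, uniformly in $s$ and $\nu$ (Theorem 1.3 of Ref.~\cite{CGH}).

(iii) As $\nu\to0$, $A_s^\nu$ converges in law to $A_s$, locally uniformly and up to an additive constant \cite{Airy}.

Apply Kolmogorov's criterion to (ii) in blocks of length $\ell$, and take a union bound over the blocks. For $\gamma<1/2$ and $|z-z'|\le\ell$ this yields
\begin{equation}
|\hat A(z)-\hat A(z')|\le\Lambda\sqrt\ell\,\Big|\frac{z-z'}\ell\Big|^\gamma\Big(1+\frac{|z|}\ell\Big)^{1/2}.
\label{holder}
\end{equation}
All moments of the random variable $\Lambda\ge1$ are bounded uniformly in $s\ge\nu^3$ and $\nu$. The same holds for $B$.

Summing over blocks shows that the fluctuating part of $U(z)-U(y)$ is $\lesssim\Lambda\sqrt\ell\,(1+|z-y|/\ell)^{3/2}$. The parabola therefore dominates beyond a distance of order $\Lambda^2\ell$. Since $\sqrt\ell\ge\nu$, it follows that
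\begin{equation}
\rho(|z-y|>n\ell)\lesssim e^{-n^2/8}\quad\mbox{for }n\ge{\rm const}\,\Lambda^2 .
\label{tail}
\end{equation}
For $s\ge1/2$ and small $\nu$, the energy $U$ stays within $\nu$ of its maximum over a distance of order $(\nu/\Lambda^2)^{1/\gamma}$. Thus
\begin{equation}
\sup_z\rho(z)\lesssim(\Lambda^2/\nu)^{1/\gamma}.
\label{sup}
\end{equation}
By (iii) and Eq.~(\ref{tail}), for almost every $B$ the point $Z$ converges in law to the almost surely unique maximizer of $B+A_s(\cdot-y)$. The averaged density of $y-Z$ is $S(\cdot,s)$ \cite{MT}, and its limit at $s=1$ is $f$ \cite{BCFV}. In particular $C^{\nu,0}\to C_0$.

Next I construct the dynamics for $J\ne0$; in this construction constants may depend on $\nu$. For a functional $F$ of $u$ let $\nabla F(z)=\delta F/\delta h(z)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ of white noise, and let round brackets denote integration over $z$. Put $\|F\|_1^2=\|F\|^2+\E(\nabla F,\nabla F)$, and let $\cN$ be one plus the order of the Wiener chaos. The generator is
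\[
L=\cG-N_{\nu\delta/2+J},\qquad \langle G,N_JF\rangle=\E(\nabla F,J*\nabla G).
\]
The Burgers part $\cG$ is antisymmetric. The estimates of Gubinelli and Perkowski \cite{GP20}, which hold on the line by their Sec.~5.3, give
\begin{align*}
|\langle G,\cG F\rangle|&\lesssim\|\cN G\|_1\|F\|_1,\\
|\langle\cN^{2j}F,\cG F\rangle|&\le\eta\|\cN^jF\|_1^2+c_{\eta,j}\|\cN^jF\|^2 .
\end{align*}
For $J=0$, and for $F$ with all $\cN^jF$ in $L^2$, the Cole-Hopf semigroup $P_s$ solves $\partial_sP_sF=LP_sF$ with
\begin{equation}
\int_0^1ds\,\|\cN^jP_sF\|_1^2<\infty\quad\mbox{for all }j
\label{reg}
\end{equation}
\cite{GP18,GP20}. This bound follows from the second estimate by Gronwall's lemma.

Monotonicity of $\kappa$ on each half line gives
\begin{equation}
|\hat\kappa(q)|\lesssim|q|^{\alpha-2}+|q|^{\alpha'-2},
\label{khat}
\end{equation}
so $N_J$ obeys the first estimate as well. Convexity makes
\[
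q^2\hat J(q)=\int(1-e^{-iqw}-iqw)\,J''(dw)
\]
a L\'evy-Khintchine exponent. Hence $Q_s=e^{-sN_J}$ acts on heights as a convolution with a probability kernel, followed by the addition of independent Gaussian noise.

Now interrupt the Cole-Hopf evolution at rate $n$ by steps $Q_{1/n}$. This replaces $-N_J$ by $n(Q_{1/n}-1)$, which is dissipative, commutes with $\cN$ and obeys the first estimate uniformly in $n$. So Eq.~(\ref{reg}) holds uniformly in $n$, and weak limit points solve $\partial_sF=LF$. Such solutions are unique, because $\langle F,LF\rangle\le0$. The limit is a Markov semigroup $P_s$ that preserves white noise and obeys Eq.~(\ref{reg}). It defines the stationary solution of Eq.~(\ref{burg}). Each approximation is order preserving both for $h$ and for $u$, so in particular $S\ge0$.

The next step is to describe the response of a height to the initial heights. Let $F=h(y)-h(0)$ and $c(y)=\nabla P_sF$, and use the norm $\nn{c}^2=\int_0^1ds\,\E(c,c)$. For $J=0$ one has $c(y)=\mu_y-\mu_0$, where $\mu_y$ is $\rho$ averaged over $A^\nu_s$ at fixed $B$. The energy identity gives
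\begin{align*}
\nu\nn{c(y)}^2&=\|F\|^2-\|P_1F\|^2\le2\langle F,F-P_1F\rangle\\
&\le2\int dx\,|x|S(x,1)\lesssim1,
\end{align*}
for all $y$. Letting $y\to\infty$, Fatou's lemma yields $\nn{\mu_0}^2\lesssim1/\nu$. Use $|\hat\mu(q)|\le1$ for $|q|<1/\nu$, and this bound for larger $|q|$. Since $\alpha>3/2$, Eq.~(\ref{khat}) then gives
\begin{equation}
\nn{\kappa*\mu^{\nu,0}}^2\lesssim\nu^{3-2\alpha'} .
\label{kmu}
\end{equation}
The difference $d$ of the evolutions of $F$ with and without $J$ obeys $\partial_sd=Ld-N_JP_s^{\nu,0}F$, with $d=0$ initially. Taking the inner product with $d$ and integrating in time, one finds
\begin{equation}
\nn{\nabla d}\le\frac2\nu\nn{J*c^{\nu,0}(y)}\le\frac4\nu\nn{J*\mu^{\nu,0}} .
\label{dest}
\end{equation}
Thus $c(y)$ is bounded uniformly in $y$ for $J\neq0$ too.

Let $T_y$ denote the joint translation of $z$ and of the initial profile, so that $c(y+y')=c(y)+T_yc(y')$. Take for $-\mu_0$ a weak limit point of $R^{-1}\int_0^Rc(y')dy'$ as $R\to\infty$, and put $\mu_y=T_y\mu_0$. Then $c(y)=\mu_y-\mu_0$ again. In the $n$-th approximation $c(y)$ is a difference $\mu_y^{(n)}-\mu_0^{(n)}$ of probability measures, and $\int dy\,\E\mu^{(n)}_y$ is Lebesgue measure. Against a bounded test function with compact support in $z$, the average of $\mu^{(n)}_{y'}$ is therefore $O(1/R)$, uniformly in $n$. It follows that $\mu_y\ge0$, that its mass is at most one, and that $\int dy\,\E\mu_y(z)\le1$. Moreover, Eq.~(\ref{dest}) passes to the limit:
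\begin{equation}
\nn{\mu^{\nu,J}-\mu^{\nu,0}}\le\frac4\nu\nn{J*\mu^{\nu,0}} .
\label{diff}
\end{equation}
The adjoint semigroup is obtained by reflecting $J$ and replacing $u$ by $-u$. I denote its response density by $\bar\mu$. For $J=0$ it belongs to a polymer with $-B$ in place of $B$.

Two such dynamics, $P$ and $P'$, can now be compared. By Eq.~(\ref{reg}) one may differentiate $\langle P_s'^*G,P_{1-s}F\rangle$ in $s$. The Burgers parts cancel, leaving
\begin{equation}
\langle G,(P_1-P_1')F\rangle=-\!\int_0^1\!ds\,\langle P_s'^*G,N_{D}P_{1-s}F\rangle ,
\label{duh}
\end{equation}
with $D=(\nu-\nu')\delta/2+J-J'$. Choose $F=h(y)-h(y')$ and $G=h(x')-h(0)$, and let $y'\to-\infty$, $x'\to\infty$. Then $\langle G,P_1F\rangle$ increases to $C^{\nu,J}(y)$. On the right, $\mu$, $\bar\mu$ and their convolutions with $J$ have finite norm, and translations tend weakly to zero. So only one term survives:
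\begin{equation}
C^{\nu,J}(y)-C^{\nu',J'}(y)=\!\int_0^1\!ds\,\E\big(\mu^{\nu,J}_{y,1-s},D*\bar\mu^{\nu',J'}_{0,s}\big).
\label{comp}
\end{equation}
The second subscript is the elapsed time. The same formula holds for any final time $r\le1$. Because $\mu$ and $\bar\mu$ are nonnegative, $C^{\nu,J}$ increases with $\nu$ and with $J$.

For two dynamics without $J$ one has $\E(\mu,\phi*\bar\mu)=\E\phi(X_s^\nu)$. Here $X_s^\nu=Z-\bar Z$ is the distance between polymers with energies $U=B+A_{1-s}^\nu(\cdot-y)$ and $\bar U=-B+\bar A^\nu_s$. It converges in law to $X_s(y)$. The opposite signs of $B$ make these polymers repel. If $p_s$ is the density of $X^\nu_s$, I claim that for small $\nu$
\begin{align}
\int_0^1ds\,\Prob(|X_s^\nu|\le w)&\lesssim w^{3/2-\eta},& \nu^2&\le w\le1,\label{rep1}\\
\int_0^1ds\,p_s(x)&\lesssim\nu^{1-\eta},&|x|&\le\nu^2 .\label{rep2}
\end{align}
The two polymers may here have different viscosities in $[\nu/2,\nu]$.

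By symmetry it suffices to treat $s\le1/2$. Times $s<w^{3/2}$ contribute at most $w^{3/2}$ to (\ref{rep1}), so let $\ell=s^{2/3}\ge w$. Put $\lambda=w^{-\eta}$ and $\gamma=1/2-\eta$. Write $a\preceq a'$ if $a\lesssim\lambda^ca'$ with an absolute constant $c$, and call a quantity negligible if it is $O(w^p)$ for all $p$. Outside a negligible event, all variables $\Lambda$ in Eq.~(\ref{holder}) are at most $\lambda$.

By Eq.~(\ref{tail}), $\bar Z$ then lies in a window $|z|\preceq\ell$, up to a negligible probability. Cover this window by $\preceq\ell/w$ intervals $I$ of length $3w$, such that $|Z-\bar Z|\le w$ forces both points into a common interval. Within distance $4\ell$ of the window, $U$ and $\bar U$ oscillate by at most $\Delta$ on any interval of length $3w$. By Eq.~(\ref{holder}) one can choose $\lambda\sqrt w\le\Delta\preceq\sqrt w$.

Let $z_0$ be the center of $I$. For a length $\ell'\le\ell/2$, to be chosen below, let $E_I$ be the event
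\[
U(z)\le U(z_0)+3\Delta,\qquad \bar U(z)\le\bar U(z_0)+3\Delta
\]
for all $|z-z_0|\le\ell'$. If $E_I$ fails, one of the two energies exceeds all its values on $I$ by $\Delta$ throughout another interval of length $3w$. The density of that polymer on $I$ is then at most $w^{-1}e^{-\Delta/\nu}\le w^{-1}e^{-\lambda}$. Hence $\Prob(|X_s^\nu|\le w)\le\sum_I\Prob(E_I)$, up to negligible terms.

To bound $\Prob(E_I)$, condition on $B$ and on the values of the two narrow wedge curves at $z_0$ and $z_0\pm\ell$. The event $E_I$ is decreasing in the remaining values of these curves. Brownian bridges are positively associated \cite{Pitt}. By (i), replacing the curves by free bridges can therefore only raise its probability, a device familiar from Refs.~\cite{CH,CGH}.

Outside a negligible event the slopes of these bridges are $\preceq\ell^{-1/2}$. Choose $\ell'$, with $\ell\preceq\ell'$, such that $\ell'$ times the squared slope is at most one. Within distance $\ell'$ of $z_0$ the bridges then have a density with respect to driftless Brownian motions, all moments of which are bounded.

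For Brownian motions $\beta$ and $\bar\beta$ in place of the two curves, with all increments measured from $z_0$, the event $E_I$ reads
\[
\bar\beta-3\Delta\le B\le3\Delta-\beta .
\]
So on each side of $z_0$ three independent Brownian motions, started $3\Delta$ apart, do not cross. This has probability $\lesssim(\Delta/\sqrt{\ell'})^3$ per side \cite{Grabiner}. H\"older's inequality with an exponent close to one gives $\Prob(E_I)\preceq(w/\ell)^3$. Summing over $I$,
\[
\Prob(|X_s^\nu|\le w)\preceq w^2s^{-4/3}.
\]
Integration over $s$ proves (\ref{rep1}), after renaming $\eta$.

For (\ref{rep2}) take $w=\nu^2$ and write $p_s(x)=\E\rho(\bar Z+x)$. For $s<\nu^3$, Eq.~(\ref{sup}) gives $p_s\preceq\nu^{-2}$. For larger $s$ the intervals on which $E_I$ fails again contribute negligibly. On the others use Eq.~(\ref{sup}), which gives $p_s\preceq\nu^{-2}w^2s^{-4/3}$. Both ranges of $s$ contribute $\preceq\nu$, as claimed.

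These estimates have two consequences. First, apply Eqs.~(\ref{comp}) and (\ref{rep2}) to the viscosities $\nu,\nu/2,\nu/4,\dots$ and sum. This gives
\begin{equation}
0\le C^{\nu,0}(y)-C_0(y)\lesssim\nu^{2-\eta}.
\label{visc}
\end{equation}
Second, by a dyadic decomposition the region $|X_s^\nu|\le w$ contributes $\lesssim w^{5/2-\alpha'-\eta}+\nu^{5-2\alpha'-\eta}$ to $\int ds\,\E\kappa(X_s^\nu)$. This integral is therefore bounded, and as $\nu\to0$ and $\tau\to\infty$,
\begin{equation}
\int_0^1\!ds\,\E\kappa(X_s^\nu)\to g(y)\equiv b_+g_\alpha(y)+b_-g_\alpha(-y).
\label{first}
\end{equation}
Here I used that $X_s(-y)$ and $-X_s(y)$ have the same law. The same argument shows that $g_\alpha$ is finite.

The upper bound in Eq.~(\ref{main}) now follows by raising the viscosity from $\nu_\tau$ to $\nu=\epsilon^{1/\alpha'}$, which exceeds $\nu_\tau$ for large $\tau$. By monotonicity and Eq.~(\ref{comp}),
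\begin{align*}
C^{\nu_\tau,\epsilon\kappa}\le C^{\nu,\epsilon\kappa}\le{}&C^{\nu,0}+\epsilon\int_0^1ds\,\E\kappa(X_s^\nu)\\
&+\epsilon\,\nn{\mu^{\nu,\epsilon\kappa}-\mu^{\nu,0}}\;\nn{\kappa*\bar\mu^{\nu,0}} .
\end{align*}
The last term contains all higher orders in $K$. By Eqs.~(\ref{kmu}) and (\ref{diff}) it is $\lesssim\epsilon^2\nu^{2-2\alpha'}=\epsilon^{2/\alpha'}$. By Eq.~(\ref{visc}), raising the viscosity costs $\lesssim\epsilon^{(2-\eta)/\alpha'}$. Both errors are $o(\epsilon)$, because $\alpha'<2$. With Eq.~(\ref{first}) one obtains
\begin{equation}
C^{\nu_\tau,\epsilon\kappa}(y)\le C_0(y)+\epsilon g(y)+o(\epsilon).
\label{upper}
\end{equation}
The same estimates give $0\le C^{\nu_\tau,\epsilon\kappa}-C_0\lesssim\epsilon$, locally uniformly in $y$.

For the lower bound I keep the viscosity $\nu_\tau$, and use superscripts $\epsilon$ and $0$ for the dynamics with and without $\epsilon\kappa$. Let $\phi$ be continuous, with compact support away from the origin and $0\le\phi\le(1-\eta)\kappa_\infty$. For large $\tau$, Eqs.~(\ref{comp}) and (\ref{visc}) give
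\begin{equation}
\frac{C^\epsilon(y)-C_0(y)}\epsilon\ge\int_0^1ds\,\E\big(\mu^\epsilon_{y,1-s},\phi*\bar\mu^0_{0,s}\big).
\label{lower}
\end{equation}
It remains to replace $\mu^\epsilon$ by $\mu^0$.

Let $G$ be a smooth function of finitely many differences of heights $h(x_i)$, bounded together with its derivatives. The chain rule gives $|\nabla P_s^{0*}G|\le{\rm const}\sum_i\bar\mu^0_{x_i,s}$. For $F=h(y)-h(y')$, Eqs.~(\ref{duh}) and (\ref{comp}) at final time $r$ then show that
\[
|\langle G,(P_r^\epsilon-P_r^0)F\rangle|\le{\rm const}\sum_i\sum_{x=y,y'}(C^\epsilon-C^0)(x-x_i,r).
\]
The right-hand side tends to zero, by Eq.~(\ref{upper}) with $r\tau$ in place of $\tau$. Such $G$ are dense, so $(P_r^\epsilon-P_r^0)F\to0$ weakly in $L^2$.

For smooth $\chi$ of compact support, Gaussian integration by parts gives $\E[G\,(\nabla F',\chi)]=\langle\tilde G,F'\rangle$ for all $F'$, with a fixed $\tilde G\in L^2$. Hence $(\mu_y^\epsilon-\mu_y^0)-(\mu_{y'}^\epsilon-\mu_{y'}^0)$ tends to zero against test functions $a(s)G(B)\chi(z)$ with bounded $a$. Average $y'$ over an interval of length $R$. The second bracket then contributes $O(1/R)$, uniformly in $\tau$, since $\int dy'\,\E\mu_{y'}\le1$. So $\mu^\epsilon_y-\mu_y^0$ itself tends to zero against these test functions.

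The masses are at most one, so this extends to the closure of their span in the norm $\int ds\,\E\sup_z|\cdot|$. By the convergence of the polymer at fixed $B$, the function $\phi*\bar\mu^0_{0,s}$ converges in this norm to a limit that is continuous in $z$ and vanishes at infinity. This limit lies in the closure. The right-hand side of Eq.~(\ref{lower}) therefore tends to $\int ds\,\E\phi(X_s(y))$. Letting $\phi$ increase to $\kappa_\infty$ gives the bound opposite to (\ref{upper}), and completes the proof of Eq.~(\ref{main}).

The size of the correction can be bounded from known numbers. By stationarity of $\hat A$, the average of $h(y,s)$ at fixed $B$ depends on $y$ only through the parabola. Differentiating in $y$ gives
\[
\E[Z-y|B]=(1-s)P_{1-s}u(y),\quad \E[\bar Z|B]=-sP_s^*u(0).
\]
The covariance of $Z$ and $\bar Z$ is thus $-s(1-s)S(y,1)$. In the limit $\nu\to0$,
\[
\E X_s(0)^2=m\big[s^{4/3}+(1-s)^{4/3}\big]+2s(1-s)f(0).
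\]
Since $X_s(0)$ is symmetric, Jensen's inequality yields
\begin{equation}
g_\alpha(0)\ge\tfrac12\big[\tfrac67m+\tfrac13f(0)\big]^{(1-\alpha)/2}.
\end{equation}
The values of Ref.~\cite{PS} give $f(0)<0.45$ and $C_0(0)=0.362$, so $g_\alpha(0)>0.52$ for both $\alpha=8/5$ and $5/3$. The mean absolute displacement of the sound peak, $2C(0,\tau)$, therefore exceeds its KPZ value by a relative amount of asymptotically more than $1.4\,b\tau^{-\theta}$.

The same function governs the correction to heat conduction. This step involves integrating Eq.~(\ref{main}) over all $y$ and differentiating it in time, which I have not justified rigorously. The variance per unit length of the time integrated total current $\frac12\int u^2$ is what remains of the second moment of $S$ after the direct contributions of $K$ and $\nu_0$ are removed:
\begin{align*}
\Sigma(\tau)&=2\int dy\,[C(y,\tau)-y_+-\tau K(y)]-\nu_0\tau\\
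&\simeq m\tau^{4/3}+2b\,r_\alpha\tau^{4/3-\theta},
\end{align*}
with $r_\alpha=\int dy\,[g_\alpha(y)-y^{1-\alpha}1_{y>0}]$. The current of the heat mode is $\frac12V_H(a_+^2-a_-^2)$, so its autocorrelation is
\begin{equation}
V_H^2\Sigma''(\tau)\simeq\tfrac49mV_H^2\,\tau^{-2/3}\big(1+a_\theta\tau^{-\theta}\big),
\end{equation}
where $a_\theta=(4-3\theta)(1-3\theta)\,r_\alpha b/2m$. Its cosine transform at frequency $c_0k$ shows that the heat conduction coefficient of Ref.~\cite{vB} acquires the factor
\begin{equation}
1+a_\theta\,\frac{\Gamma(\frac13-\theta)\sin(\frac\pi3+\frac{\pi\theta}2)}{\Gamma(\frac13)\sin\frac\pi3}\Big(\frac{c_0|k|}{|V_s|}\Big)^{\theta}.
\end{equation}

Within mode coupling theory, then, the leading corrections involve no adjustable parameter. For systems with $W_\sigma^{HH}\ne0$, the deviations of the sound peaks from the Pr\"ahofer-Spohn form should collapse onto one curve after division by $b_H\tau^{-1/15}$. The next terms decay only slightly faster, so this collapse will itself be slow. I have no closed form for $g_\alpha$, but Eq.~(\ref{gap}) allows it to be sampled directly in a solvable growth model. Such a tabulation, and a derivation of Eq.~(\ref{burg}) from the Hamiltonian equations of motion, remain to be done.

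\end{document}
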